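\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\dev}{\left|I(P,\cL)-q^{-d}NM\right|}

\title{Sharp point--flat incidence bounds over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal bound on the incidence discrepancy between a point set and a family of $M$ $n$-flats in $\PG(n+d,q)$, for all $n,d,q$ and every $M$ up to half the total number of flats. This closes the gap left by Lund and Zhang, and the constant in the new bound is $1+O(1/q)$ uniformly in the dimensions. We then prescribe the number of points as well. Over every finite field, we express the largest number of incidences and the largest discrepancy, up to constant factors, in terms of the point--line problem in $\PG(2,q)$. Over prime fields, the Szemer\'edi--Trotter theorem of Lewko and of Miao and Xie makes both formulas explicit. Applications include bounds for rich flats and Furstenberg sets with no factor $q^\varepsilon$.
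\end{abstract}

\section{Introduction}

This paper determines how far the number of incidences between points and flats of a finite projective space can be from its average. We first give the optimal bound in terms of the number of flats. We then show that the finer problem, in which both cardinalities are prescribed, is equivalent up to constant factors to its planar case.

Let $q$ be a power of a prime $p$, let $n,d\geq1$, and let $\cG$ be the set of $n$-flats in $\PG(n+d,q)$. A $j$-flat has $\theta_j=(q^{j+1}-1)/(q-1)$ points. Throughout, $P$ is a set of $N$ points, $\cL\subseteq\cG$ is a set of $M$ flats, and $I(P,\cL)$ counts the incidences between them. The constants in $\ll$, $\gg$ and $\asymp$ depend only on $n$ and $d$.

The basic estimate is due to Haemers \cite[Theorem~5.1]{Hae}; see also Vinh \cite{Vinh} and Lund and Saraf \cite{LS}.

\begin{theorem}[Haemers]\label{thm:haemers}
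For all $P$ and $\cL$, we have $\dev\ll(q^{nd}NM)^{1/2}$.
\end{theorem}

Kong and Tamo \cite{KT} improved this for small families of flats. Lund and Zhang \cite[Theorem~5]{LZ} went further, proving
\begin{equation}\label{eq:LZ}
 \dev\ll N^{1/2}q^{\Omega_{n,d}(m)/2},\qquad m=\log_qM,
\end{equation}
for an explicit piecewise-linear function $\Omega_{n,d}$. Put
\[
 \nu=\min\{n,d-1\},\qquad \delta=\max\{n+1,d\},
\]
and define
\[
 \Omega^*_{n,d}(m)=
 \begin{cases}
  \max\{m+i\delta+n-i,\ 2m+n-i-1\},& i\delta\leq m\leq(i+1)\delta,\ \ 0\leq i<\nu,\\
  m+nd,& m\geq\nu\delta,
 \end{cases}
\]
where $i$ is an integer. For $\nu\geq1$ and $m\leq\nu\delta$, the constructions in \cite[Proposition~6]{LZ} show that the exponent in \eqref{eq:LZ} cannot be smaller than $\Omega^*_{n,d}$. The two exponents agree there when $\delta\geq2\nu$, but in general they differ. Our first result shows that the constructions are optimal.

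\begin{theorem}[Sharp discrepancy bound]\label{thm:sharp}
There is an absolute constant $C$ such that, for all $n,d,q$, all $P,\cL$, and every integer $0\leq i<\nu$,
\[
 \dev\leq\Bigl(1+\frac Cq\Bigr)N^{1/2}
 \bigl(q^{i\delta+n-i}M+q^{n-i-1}M^2\bigr)^{1/2}.
\]
\end{theorem}

\begin{corollary}\label{cor:sharp}
For all $n,d,q$ and every integer $1\leq M\leq|\cG|/2$,
\[
 \max_{P\neq\varnothing,\ |\cL|=M}N^{-1/2}\dev\asymp q^{\Omega^*_{n,d}(m)/2}.
\]
\end{corollary}

For instance, $\Omega_{5,6}(13)=29$, whereas $\Omega^*_{5,6}(13)=28$. The saving grows with the dimension: for $d=n+1$, at the breakpoint $m=b_{\lfloor n/4\rfloor}$ of \cite{LZ}, it is a factor $q^{n/16+O(1)}$. The leading constant $1$ in Theorem~\ref{thm:sharp} is also optimal, as the examples of \cite{LZ} with $M=q^{i\delta}$ show.

Corollary~\ref{cor:sharp} leaves $N$ free. To prescribe it, define for real $N,M>0$
\[
 \cI_{n,d}(N,M)=\max\sum_{z\in\ell}\phi(z)\psi(\ell).
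\]
The sum is over incident pairs, and the maximum is over weights $\phi$ on points and $\psi$ on $n$-flats, with values in $[0,1]$ and totals at most $N$ and $M$. When $N$ and $M$ are integers, the maximum is attained at indicator functions, so it is the largest possible number of incidences. For integers $N,M$ also put
\[
 \cD_{n,d}(N,M)=\max_{|P|=N,\ |\cL|=M}\dev .
\]
The planar case over prime fields was recently settled by Lewko \cite[Theorem~1]{Lew} and independently by Miao and Xie \cite[Theorem~1.1]{MX}. Their statements are affine, but the line at infinity and its points add at most $N+M$ incidences.

\begin{theorem}[Lewko; Miao--Xie]\label{thm:ST}
If $q$ is prime, then $N$ points and $M$ lines in $\PG(2,q)$ have $O\bigl((NM)^{2/3}+N+M+NM/q\bigr)$ incidences.
\end{theorem}

Our general result transfers planar information to all dimensions, over any finite field and in both directions. For integers $0\leq e<n$ and $0\leq k<d$, put
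\[
 Q_{e,k}=q^{(n-1-e)d+(e+2)k},\qquad
 J(x,y)=\cI_{1,1}(x,y)+x+y+\frac{xy}q,
\]
and
\[
 B_{e,k}(N,M)=q^eQ_{e,k}\,J\Bigl(\frac N{q^{e+k}},\frac M{Q_{e,k}}\Bigr).
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $q$ be any prime power. For all integers $1\leq N\leq\theta_{n+d}$ and $1\leq M\leq|\cG|$,
\begin{equation}\label{eq:main-I}
 \cI_{n,d}(N,M)\asymp
 \min\Bigl\{NM,\ q^nM,\ q^{nd}N,\ \min_{e,k}B_{e,k}(N,M)\Bigr\}.
\end{equation}
If moreover $N\leq\theta_{n+d}/2$ and $M\leq|\cG|/2$, then
\begin{equation}\label{eq:main-D}
 \cD_{n,d}(N,M)\asymp\min\bigl\{\cI_{n,d}(N,M),\ (q^{nd}NM)^{1/2}\bigr\}.
\end{equation}
\end{theorem}

\begin{corollary}[Prime fields]\label{cor:prime}
If $q$ is prime, then \eqref{eq:main-I} holds with $B_{e,k}(N,M)$ replaced by
\[
 q^eM+q^{(n-1-e)d+(e+1)k}N+q^{-k-1}NM
 +q^{((n-1-e)d+e(k+1))/3}(NM)^{2/3}.
\]
\end{corollary}

The closest earlier result is due to Gan \cite{Gan}, who showed that over prime fields the planar Furstenberg conjecture implies its analogue for flats of every dimension. As Nie \cite{Nie} points out, this and Theorem~\ref{thm:ST} give the sharp Furstenberg exponents over prime fields. The exponents in Corollary~\ref{cor:prime} are therefore Gan's. What is new is that the reduction loses only a constant rather than a factor $q^\varepsilon$, that it holds over every finite field whatever the planar answer may be, and that it also determines the discrepancy.

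When $q$ is not prime, subfields affect $\cI_{1,1}$, and we do not determine its order. By Theorem~\ref{thm:main}, that planar question is the only one that remains. Theorem~\ref{thm:sharp} and Corollary~\ref{cor:sharp} do not depend on it.

\subsection{Proof ideas and outline}

As in \cite{LZ}, the proof of Theorem~\ref{thm:sharp} begins by using Cauchy--Schwarz and duality to pass to a weighted count of pairs of flats. We replace the recursion of \cite{LZ} by a single inequality: the number of common $j$-dimensional subspaces of two flats, minus a small multiple of the number of common $(j-1)$-dimensional subspaces, is a kernel whose eigenvalues are all suitably bounded above. This is an instance of Delsarte's linear programming method \cite{Del73}, which was applied to a related intersection count in \cite{KXQG}.

For Theorem~\ref{thm:main}, we project from a random subspace, restrict to a random $(n+1)$-flat, and finally pass to a random plane. The main difficulty is that many flats can have the same projection. However, a typical rich flat contains at least half of the points of $P$ in the preimage of its projection, and a direct count bounds the number of such flats optimally. The last step has Euclidean relatives in the work of Cs\"ornyei and Stull \cite{CS} and of Nie \cite{Nie} on hyperplanes.

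\subsection{Organization}

Section~\ref{sec:lower} contains the constructions, and Section~\ref{sec:app} the applications. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:pairs}. Section~\ref{sec:reduction} carries out the reduction to the plane, and Section~\ref{sec:proof} completes the proofs of Theorem~\ref{thm:main} and the two corollaries.

\section{Lower bounds}\label{sec:lower}

We identify flats with linear subspaces of $V=\Fq^{n+d+1}$, and $\dim$ always denotes vector space dimension. Recall that
\[
 q^{r(s-r)}\leq\qbinom sr\leq q^{r(s-r)}\prod_{j\geq1}(1-q^{-j})^{-1}\leq4q^{r(s-r)}.
\]
In an $s$-dimensional space, at least $q^{r(s-r)}$ subspaces of dimension $r$ intersect trivially a given subspace of dimension at most $s-r$. The incidence density $\eta=\theta_n/\theta_{n+d}$ satisfies $0\leq q^{-d}-\eta\leq q^{-n-d-1}$.

Call a function $F(N,M)$ \emph{regular} if it is nondecreasing in each variable and both $F(cN,M)$ and $F(N,cM)$ are at most $cF(N,M)$ for $c\geq1$. Rescaling weights shows that $\cI_{n,d}$ is regular. Also, $\cI_{n,d}(N,M)=N\cI_{n,d}(1,M)$ for $N<1$, and likewise in $M$. Hence a bound $\cI_{n,d}\ll F$ with $F$ regular extends from positive integers to all positive reals. We use this without further comment.

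\begin{lemma}\label{lem:easy}
Let $N\leq\theta_{n+d}$ and $M\leq|\cG|$ be positive integers, and let $x,y>0$.
\begin{enumerate}
\item[(i)] $\cI_{n,d}(N,M)\geq\eta NM\geq\frac12q^{-d}NM$.
\item[(ii)] $\cI_{n,d}(N,M)\geq\min\{M/4,\,q^{nd}N\}$.
\item[(iii)] If $x\leq q^2$, then $\cI_{1,1}(x,y)\geq\frac12\min\{x,qy,xy\}$.
\item[(iv)] If $q$ is prime, then $J(x,y)\gg(xy)^{2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use constant weights. For (ii), let $\ell_{A,b}$ be the closure of the graph of $z\mapsto Az+b$ in the chart $\Fq^n\times\Fq^d$. Each of the $q^d$ points $(0,b)$ lies on $q^{nd}$ of these flats, the resulting families are disjoint, and $M/4\leq q^{(n+1)d}$. For (iii), spread the point weight over $\min\{\lfloor y\rfloor,q\}$ parallel affine lines if $y\geq1$, and over one line of weight $y$ otherwise.

Part (iv) is immediate if $x^2\leq y$, $y^2\leq x$ or $xy\geq q^3$. Otherwise we use Elekes' grid \cite{Ele}. Put $A=\lfloor(x^2/y)^{1/3}\rfloor$ and $B=\lfloor(y^2/x)^{1/3}\rfloor$, so that $1\leq AB<q$. The $AB^2\leq y$ lines with integer slope in $[0,B)$ and integer intercept in $[0,AB)$ are distinct modulo $q$. Each contains at least $A$ points of the reduction of the integer grid $[0,A)\times[0,2AB)$, which has at most $2x$ points. Thus $\cI_{1,1}(2x,y)\geq A^2B^2\gg(xy)^{2/3}$.
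\end{proof}

The next construction is of the same kind as the examples in \cite{Gan,LZ}.

\begin{proposition}[Lifting a planar configuration]\label{prop:lift}
For $0\leq e<n$, $0\leq k<d$ and $x,y>0$,
\[
 \cI_{n,d}(q^{e+k}x,\,Q_{e,k}y)\geq q^eQ_{e,k}\,\cI_{1,1}(x,y).
\]
\end{proposition}

\begin{proof}
Fix $Z\subset W\subseteq V$ with $\dim Z=e+k$ and $\dim W=e+k+3$, and take optimal weights in the plane $W/Z$. Give each point of $W$ outside $Z$ the weight of its image. This multiplies the total point weight by $q^{e+k}$.

Let $\lambda$ be a line of $W/Z$, with preimage $W_\lambda$. Passing to annihilators shows that at least $q^{(e+2)k}$ subspaces $S\subseteq W_\lambda$ of dimension $e+2$ satisfy $S+Z=W_\lambda$. Since $\dim W/S=k+1\leq d$, each $S$ equals $\ell\cap W$ for at least $q^{(n-1-e)d}$ flats $\ell\in\cG$. Choose $Q_{e,k}$ of the flats obtained in this way and give each the weight of $\lambda$. Distinct lines give distinct flats. As $\dim(S\cap Z)=e$, each chosen flat contains $q^e$ points above each point of $\lambda$.
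\end{proof}

Lifting does not help when the main term $q^{-d}NM$ dominates. In that range we use characters, together with the standard example of two boxes with small pairwise inner products. Let $\chi$ be the canonical additive character of $\Fq$.

\begin{lemma}\label{lem:character}
For $0<X,Y\leq q^n$ there are $F,G:\Fq^n\to\mathbb C$ with $|F|,|G|\leq1$, $\sum|F|\leq X$, $\sum|G|\leq Y$, and
\[
 \Bigl|\sum_{z,a}F(z)G(a)\chi(a\cdot z)\Bigr|\gg\min\{XY,(q^nXY)^{1/2}\}.
\]
\end{lemma}

\begin{proof}
If $XY<q^n$, choose $X'\in[X,q^n]$ and $Y'\in[Y,q^n]$ with $X'Y'=q^n$, and multiply the functions for $X',Y'$ by $X/X'$ and $Y/Y'$. So assume $\kappa=(XY/q^n)^{1/2}\geq1$. By rescaling, it is enough to arrange $\sum|F|\ll X$ and $\sum|G|\ll Y$.

Write $q^n=p^r$. In dual bases over $\mathbb F_p$, we have $\chi(a\cdot z)=\exp(2\pi\mathrm i\sum_ja_jz_j/p)$. Since $1\leq X/\kappa\leq q^n$, we may write $X/\kappa=p^sh$ with an integer $0\leq s<r$ and a real $1\leq h\leq p$. Using intervals of integers, put
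\[
 A=\mathbb F_p^s\times[0,h)\times\{0\}^{r-s-1},\qquad
 B=\{0\}^s\times[0,p/(8h))\times\mathbb F_p^{r-s-1}.
\]
Then $|A|\asymp X/\kappa$, $|B|\asymp Y/\kappa$, and $\operatorname{Re}\chi(b\cdot z)\geq2^{-1/2}$ for $z\in A$, $b\in B$. The box $A$ has at least $q^n/(2|A|)\gg\kappa$ disjoint translates, and similarly for $B$. So for some positive integer $K\asymp\kappa$ we can choose disjoint translates $A+z_j$ and disjoint translates $B+a_j$, for $1\leq j\leq K$.

With independent random signs $\epsilon_j$, set
\[
 F(z)=\sum_j\epsilon_j1_{A+z_j}(z)\overline{\chi(a_j\cdot z)},\qquad
 \widehat F(a)=\sum_zF(z)\chi(a\cdot z).
\]
For $a\in B+a_j$, the coefficient of $\epsilon_j$ in $\widehat F(a)$ has modulus at least $2^{-1/2}|A|$. Hence $\E|\widehat F(a)|\geq2^{-1/2}|A|$. For some choice of signs, the sum of $|\widehat F|$ over $\bigcup_j(B+a_j)$ is therefore $\gg K|A||B|\asymp(q^nXY)^{1/2}$. Take $G$ supported on this union and unimodular there, with $G\widehat F=|\widehat F|$.
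\end{proof}

\begin{proposition}\label{prop:oscillate}
For integers $1\leq N\leq\theta_{n+d}/2$ and $1\leq M\leq|\cG|/2$,
\[
 \cD_{n,d}(N,M)\gg\min\{q^{-d}NM,(q^{nd}NM)^{1/2}\}.
\]
\end{proposition}

\begin{proof}
Let $T(\phi,\psi)=\sum_{z,\ell}(1_{z\in\ell}-\eta)\phi(z)\psi(\ell)$, and let $D_0$ be the maximum of $|T(1_P,1_\cL)|$ over $|P|=N$ and $|\cL|=M$. The mean of $I(P,\cL)$ over such pairs is $\eta NM$. So two of its values differ by at least $D_0$, and $\cD_{n,d}(N,M)\geq D_0/2$.

The form $T$ vanishes if either argument is constant. If $0\leq\phi\leq1$ and $\sum\phi\leq N$, then adding a suitable constant to $\phi/2$ gives a $[0,1]$-valued function of total $N$, which is an average of indicators of $N$-sets. The same applies to $\psi$. Splitting complex functions into four nonnegative parts, we obtain $|T(\phi,\psi)|\leq64D_0$ whenever $|\phi|,|\psi|\leq1$, $\sum|\phi|\leq N$ and $\sum|\psi|\leq M$.

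Put $R=q^{(n+1)d-n}$, and apply Lemma~\ref{lem:character} with $X=N/q^d$ and $Y=M/(2R)$. In the chart $\Fq^n\times\Fq^d$, define
\[
 \phi(z,w)=F(z)\chi(w_d),\qquad \psi(\ell_{A,b})=G(a)\overline{\chi(b_d)},
\]
where $a$ is the last row of $A$. Extend both functions by zero. They satisfy the constraints above, and $\sum\phi=0$. Therefore
\[
 |T(\phi,\psi)|=R\Bigl|\sum_{z,a}F(z)G(a)\chi(a\cdot z)\Bigr|
 \gg\min\{q^{-d}NM,(q^{nd}NM)^{1/2}\}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Rich flats}

Let $R_t(P)$ be the number of $n$-flats containing at least $t$ points of $P$. Part (a) below was obtained in \cite{LZ} under the extra assumption $i\leq\delta-\nu$.

\begin{corollary}\label{cor:rich}
The following hold for a sufficiently large $C=C(n,d)$.
\begin{enumerate}
\item[(a)] If $0\leq i<\nu$ and $\Delta=t-q^{-d}N\geq Cq^{(n-i-1)/2}N^{1/2}$, then
\[
 R_t(P)\ll q^{i\delta+n-i}N/\Delta^2.
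\]
\item[(b)] Let $0\leq e<n$ and $0\leq k<d$, and write $t=uq^e$ and $N=tq^kw$. If $u\geq C$ and $w\leq q/C$, then
\[
 R_t(P)\ll Q_{e,k}\bigl(w+\min\{w^2,qw/u\}\bigr).
\]
If $q$ is prime, then $R_t(P)\ll Q_{e,k}(w+w^2/u)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume $R=R_t(P)>0$. For (a), Theorem~\ref{thm:sharp} gives $\Delta^2R^2\ll q^{i\delta+n-i}NR+q^{n-i-1}NR^2$, and the last term can be absorbed on the left.

For (b), put $x=uw$ and $y=R/Q_{e,k}$. Theorem~\ref{thm:main} gives $uy\ll J(x,y)$. We have $\cI_{1,1}(x,y)\ll xy^{1/2}+y$ by Cauchy--Schwarz, and $\cI_{1,1}(x,y)\ll(qxy)^{1/2}+xy/q$ by Theorem~\ref{thm:haemers}. For prime $q$ we also have Theorem~\ref{thm:ST}. In each case the terms $y$ and $xy/q$ are at most $uy/C$ and can be absorbed. Solving for $y$ gives the three bounds.
\end{proof}

\subsection{Furstenberg sets}

\begin{corollary}
Let $q$ be prime, $0\leq e<n$, $0\leq k<d$, and $u\geq C(n,d)$. If a set $K$ has at least $uq^e$ points on each of $yQ_{e,k}$ distinct $n$-flats, then
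\[
 |K|\gg uq^{e+k}\min\{y,(uy)^{1/2},q\}.
\]
\end{corollary}

\begin{proof}
Put $w=|K|/(uq^{e+k})$. By Corollary~\ref{cor:rich}(b), either $w\gg q$ or $y\ll w+w^2/u$.
\end{proof}

For $u=q^\sigma$ and $y=q^\tau$, the exponent is $e+\sigma+k+\min\{\tau,(\sigma+\tau)/2,1\}$. This is the exponent of \cite{Gan}, now with only a constant loss.

\section{Bounds for intersecting pairs of flats}\label{sec:pairs}

Write $[r]=(q^r-1)/(q-1)$. Fix $1\leq a\leq b$, and consider the $a$-dimensional subspaces of $\Fq^{a+b}$. Put $h(\ell,\ell')=\dim(\ell\cap\ell')$, and let $K_t$ be the matrix with entries $\qbinom{h(\ell,\ell')}t$.

We use the classical spectrum of these matrices \cite{Del76,FW}. There is an orthogonal decomposition $V_0\oplus\dots\oplus V_a$ of the space of real functions on $a$-dimensional subspaces such that $K_t$ acts on $V_s$ by
\begin{equation}\label{eq:spectrum}
 \lambda_{t,s}=q^{s(a-t)}\qbinom{a-s}{a-t}\qbinom{a+b-t-s}{a-t}\quad(s\leq t),
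 \qquad\lambda_{t,s}=0\quad(s>t).
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $2\leq j\leq a$, let $\alpha=q^{1-j}/(q-1)$, and put $g(h)=\qbinom hj-\alpha\qbinom h{j-1}$. For every family $\cL$ of $M$ subspaces of dimension $a$,
\[
 \sum_{\ell,\ell'\in\cL}g(h(\ell,\ell'))\leq(1+O(1/q))\,q^{(a-j)b}M,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
It suffices to bound the eigenvalues of $K_j-\alpha K_{j-1}$ from above. Put $r=a-j+1$. For $s\leq j-1$, \eqref{eq:spectrum} gives
\[
 \frac{\lambda_{j,s}}{\lambda_{j-1,s}}
 =\frac{q^{-s}[r]^2}{[j-s]\,[2r+(b-a)+(j-1-s)]}
 \leq q^{1-j}\frac{[r]^2}{[2r]}\leq\alpha,
\]
because $[2r]=(q^r+1)[r]$. So the eigenvalue on $V_s$ is nonpositive. It is zero for $s>j$. On $V_j$ it equals
\[
 q^{j(a-j)}\qbinom{a+b-2j}{a-j}\leq q^{(a-j)b}\prod_{t\geq1}(1-q^{-t})^{-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:majorant}
There are positive $A,B=1+O(1/q)$, depending only on $q$, such that
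\[
 [h]\leq Aq^{j-2}+Bq^{j-1}g(h)\qquad\text{for all integers }h\geq0.
\]
\end{lemma}

\begin{proof}
We have $g(h)=0$ for $h\leq j-2$, and $g(j-1)=-\alpha$. For $h\geq j$,
\[
 g(h)=\qbinom hj\Bigl(1-\frac{\alpha[j]}{[h-j+1]}\Bigr),\qquad
 \alpha[j]<\frac q{(q-1)^2},\qquad
 \qbinom hj\geq\frac{[h]}{[j]}\geq\frac{(q-1)[h]}{q^j}.
\]
If $q\geq3$, take
\[
 B=\frac q{q-1}\Bigl(1-\frac q{(q-1)^2}\Bigr)^{-1},\qquad A=\frac{q+B}{q-1}.
\]
Then $Bq^{j-1}g(h)\geq[h]$ for $h\geq j$. For $h<j$, we have $[h]-Bq^{j-1}g(h)\leq[j-1]+B/(q-1)\leq Aq^{j-2}$.

If $q=2$, then $g(h)\geq2^{-j}[h]/3$ for $h>j$, and $g(h)\geq-1$ for $h\leq j$. So $B=6$ and $A=16$ work.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\deg z$ count the flats of $\cL$ through $z$. By Cauchy--Schwarz,
\[
 |I(P,\cL)-\eta NM|^2\leq N\operatorname{Var}(\cL),\qquad
 \operatorname{Var}(\cL)=\sum_{z\in\PG(n+d,q)}(\deg z-\eta M)^2.
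\]
Expanding the square gives
\[
 \operatorname{Var}(\cL)=\sum_{\ell,\ell'\in\cL}\bigl([h(\ell,\ell')]-\overline h\bigr),
\]
where $\overline h=\eta^2\theta_{n+d}$ is the mean of $[h(\ell,\ell')]$ over $\cG^2$.

Put $a=\nu+1$, $b=\delta$ and $\rho=n-\nu$. Let $\cL'=\cL$ if $d>n$, and otherwise let $\cL'$ consist of the annihilators of the members of $\cL$. Then $\cL'$ is a family of $a$-dimensional subspaces of $\Fq^{a+b}$, and every intersection dimension has dropped by $\rho$. Since $[h]=q^\rho[h-\rho]+[\rho]$, we have $\operatorname{Var}(\cL)=q^\rho\operatorname{Var}(\cL')$. Lemmas~\ref{lem:kernel} and~\ref{lem:majorant}, with $j=a-i$, now give
\[
 \operatorname{Var}(\cL)\leq q^\rho\sum_{\ell,\ell'\in\cL'}[h(\ell,\ell')]
 \leq(1+O(1/q))\bigl(q^{n-i-1}M^2+q^{i\delta+n-i}M\bigr).
\]
Finally, $(q^{-d}-\eta)NM\leq q^{-1}N^{1/2}M$. As $n-i-1\geq0$, this error is absorbed by the factor $1+C/q$.
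\end{proof}

\section{Reduction to the plane}\label{sec:reduction}

Fix $0\leq e<n$ and $0\leq k<d$, and put $f=n-1-e$. For a flat $\ell$, write $t_\ell=|P\cap\ell|$. The right-hand sides of the three propositions below are regular, so in their proofs we may work with sets of at most $N$ points and at most $M$ flats.

\begin{lemma}\label{lem:span}
Let $0\leq r\leq d$, and let $S$ be a set of points in $\PG(n+r,q)$. The number of $n$-flats containing at least $\max\{|S|/2,4q^e\}$ points of $S$ is $O(q^{fr})$.
\end{lemma}

\begin{proof}
Any $e+1$ points span a flat with fewer than $2q^e$ points. Choosing points one at a time, we see that each flat being counted contains at least $(|S|/4)^{e+2}$ independent ordered $(e+2)$-tuples from $S$. There are at most $|S|^{e+2}$ such tuples, and each lies in $\qbinom{f+r}f\leq4q^{fr}$ flats.
\end{proof}

\subsection{Lowering the codimension}

\begin{proposition}[Projection]\label{prop:project}
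With $\mu=q^{f(d-k-1)}$,
\[
 \cI_{n,d}(N,M)\ll\mu\,\cI_{n,k+1}(N,M/\mu)+q^eM+q^{-k-1}NM.
\]
\end{proposition}

\begin{proof}
At the cost of the last two terms, discard the flats with $t_\ell<\max\{4q^e,2q^{-k-1}N\}$. Choose a uniformly random subspace $U\subset V$ of dimension $d-k-1$. Call a remaining flat $\ell$ \emph{good} if
\[
 \ell\cap U=0\qquad\text{and}\qquad|P\cap(\ell+U)|\leq2t_\ell.
\]
The first condition holds with probability at least $1/4$. Given that it holds, $(\ell+U)/\ell$ is uniformly distributed, so each point outside $\ell$ lies in $\ell+U$ with probability at most $q^{-k-1}$. By Markov's inequality, $\ell$ is good with probability at least $1/8$. Fix $U$ so that the good flats carry at least $1/8$ of the remaining incidences.

Project the points of $P$ outside $U$ to $V/U$, the space underlying $\PG(n+k+1,q)$. A good flat $\ell$ maps to an $n$-flat containing at least $t_\ell$ image points. The good flats with a given image all lie in its preimage $F$, which is an $(n+d-k-1)$-flat, and each contains at least half of $P\cap F$. By Lemma~\ref{lem:span}, there are at most $C\mu$ of them, for a constant $C\geq1$.

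Weight each image flat by its number of good preimages divided by $C\mu$. These weights lie in $[0,1]$ and have total at most $M/\mu$. Hence $\sum_{\ell\text{ good}}t_\ell\leq C\mu\,\cI_{n,k+1}(N,M/\mu)$.
\end{proof}

\begin{proposition}[Restriction]\label{prop:restrict}
With $R=q^{(n+1)k}$,
\[
 \cI_{n,k+1}(N,M)\ll R\,\cI_{n,1}(N/q^k,M/R)+Rq^{f-k}N+q^eM.
\]
\end{proposition}

\begin{proof}
Discard the flats with $t_\ell<4q^e$, and let $I$ count the remaining incidences. Let $W$ be a uniformly random $(n+1)$-flat in $\PG(n+k+1,q)$, and let $N_W$ and $M_W$ count the points of $P$ and the flats of $\cL$ in $W$. A given $n$-flat lies in $W$ with probability $\asymp1/R$. Thus $\E M_W\ll M/R$, and also $\E N_W\leq N/q^k$.

Call $\ell$ \emph{good} if $\ell\subset W$ and $N_W\leq t_\ell+2N/q^k$. Given $\ell\subset W$, each point outside $\ell$ lies in $W$ with probability $1/\theta_k\leq q^{-k}$. So $\ell$ is good with conditional probability at least $1/2$, and
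\[
 I\ll R\,\E\sum_{\ell\text{ good}}t_\ell.
\]
If $N_W\leq4N/q^k$, then by regularity the sum is at most
\[
 4\,(1+RM_W/M)\,\cI_{n,1}(N/q^k,M/R).
\]
If $N_W>4N/q^k$, then every good flat contains at least half of $P\cap W$. By Lemma~\ref{lem:span} there are $O(q^f)$ good flats, so the sum is $O(q^fN_W)$. Add the two bounds and take expectations.
\end{proof}

\subsection{Points and hyperplanes}

\begin{proposition}\label{prop:hyperplane}
We have $\cI_{n,1}(N,M)\ll q^{e+f}J(N/q^e,M/q^f)$.
\end{proposition}

\begin{proof}
Here $\dim V=e+f+3$. Put $x=N/q^e$ and $y=M/q^f$. Theorem~\ref{thm:haemers} gives
\[
 I(P,\cL)\ll q^{e+f}\bigl(xy/q+(qxy)^{1/2}\bigr).
\]
If $y\geq q^2$, then $(qxy)^{1/2}\leq qx+y\leq xy/q+y$, and we are done. The case $x\geq q^2$ is symmetric. So assume $N\leq q^{e+2}$ and $M\leq q^{f+2}$.

\smallskip\noindent\emph{Removing large degrees.}
Let $P'$ consist of the points on more than $2q^{f+1}$ members of $\cL$, and put $I'=I(P',\cL)$. Since $|P'|\leq I'/(2q^{f+1})$, Theorem~\ref{thm:haemers} gives
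\[
 I'\leq I'/2+O\bigl((q^eMI')^{1/2}\bigr).
\]
Thus $I'\ll q^eM=q^{e+f}y$. Dually, the hyperplanes with more than $2q^{e+1}$ points of $P$ carry $O(q^{e+f}x)$ incidences. Delete all these points and hyperplanes.

\smallskip\noindent\emph{A random plane.}
Choose $U\subset W\subseteq V$ uniformly with $\dim U=f$ and $\dim W=f+3$. A point $z$ \emph{survives} if $z\subset W$ and $z\not\subset U$. Its image is the point $(z+U)/U$ of the plane $W/U$. A hyperplane $H$ survives if $U\subset H$ and $W\not\subset H$. Its image is the line $(H\cap W)/U$. Survivors are incident exactly when their images are.

Each point of $W/U$ is the image of $q^f$ points, and each line is the image of $q^e$ hyperplanes. The group $\mathrm{GL}(V)$ is transitive on points, on hyperplanes, on incident pairs and on nonincident pairs. Counting therefore shows that a given point survives with probability $\asymp q^{-e}$, a given hyperplane with probability $\asymp q^{-f}$, and a given pair of either type with probability $\asymp q^{-e-f}$. If $N'$ and $M'$ count the survivors in $P$ and $\cL$, then
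\[
 \E N'\ll x,\qquad\E M'\ll y,\qquad\E(N'M')\ll xy.
\]
By regularity, the number $\overline I$ of incidences between the two image sets satisfies
\begin{equation}\label{eq:planar-upper}
 \E\overline I\leq\E\bigl[(1+N'/x)(1+M'/y)\bigr]\,\cI_{1,1}(x,y)\ll\cI_{1,1}(x,y).
\end{equation}

\smallskip\noindent\emph{Collisions.}
Condition on the survival of an incident pair $(z,H)\in P\times\cL$. The other $q^f-1$ points with the same image as $z$ all lie in $H$. The stabilizer of $(z,H)$ is transitive on the $\theta_n-1\geq q^n$ points of $H$ other than $z$. So each of these has the same image as $z$ with probability at most $q^{f-n}=q^{-e-1}$. The expected number of such points in $P$ is thus at most $2$. Dually, the expected number of other members of $\cL$ with the same image as $H$ is at most $2$.

With conditional probability at least $1/2$, both numbers are less than $8$. Each planar incidence is the image of at most $64$ pairs $(z,H)$ with this property. Hence $\E\overline I\gg q^{-e-f}I(P,\cL)$, and \eqref{eq:planar-upper} finishes the proof.
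\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For given $e,k$, write $Q=Q_{e,k}$, $x=N/q^{e+k}$ and $y=M/Q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The upper bound in \eqref{eq:main-I}.}
The first three bounds are trivial. Fix $e$ and $k$. The parameters of Section~\ref{sec:reduction} satisfy $\mu Rq^f=Q$. Propositions~\ref{prop:project} and~\ref{prop:restrict} therefore give
\[
 \cI_{n,d}(N,M)\ll Qq^{-f}\,\cI_{n,1}(q^ex,q^fy)+q^eQ\,(x+y+xy/q).
\]
By Proposition~\ref{prop:hyperplane}, this is $\ll q^eQJ(x,y)=B_{e,k}(N,M)$.

\smallskip\noindent\emph{The lower bound in \eqref{eq:main-I}.}
Put $I^*=\cI_{n,d}(N,M)$, $t=I^*/M$ and $w=N/t$. If $t<1/8$, then Lemma~\ref{lem:easy}(ii) forces $I^*\geq q^{nd}N$. If $t>q^n/8$, then $I^*\gg q^nM$. If $w<8$, then $I^*\gg NM$. Since $w\leq2q^d$ by Lemma~\ref{lem:easy}(i), in the remaining case there are $0\leq e<n$ and $0\leq k<d$ with
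\[
 q^e/8\leq t\leq q^{e+1}/8,\qquad 8q^k\leq w\leq8q^{k+1}.
\]
Then $x=tw/q^{e+k}\leq q^2$. By Proposition~\ref{prop:lift} and Lemma~\ref{lem:easy}(iii),
\[
 I^*\geq q^eQ\,\cI_{1,1}(x,y)\geq\tfrac12\min\{q^eQx,\ q^{e+1}M,\ q^{-k}NM\}.
\]
The last two entries in the minimum are at least $8I^*$, so $q^eQx\leq2I^*$. Moreover,
\[
 q^eQy=q^eM\leq8I^*,\qquad q^eQxy/q=q^{-k-1}NM\leq8I^*.
\]
All four terms of $B_{e,k}(N,M)$ are thus $O(I^*)$.

\smallskip\noindent\emph{The discrepancy.}
Lemma~\ref{lem:easy}(i) gives $\cD_{n,d}(N,M)\leq\max\{I^*,q^{-d}NM\}\leq2I^*$. Together with Theorem~\ref{thm:haemers}, this is the upper bound in \eqref{eq:main-D}. If $I^*\geq2q^{-d}NM$, then $\cD_{n,d}(N,M)\geq I^*/2$. Otherwise the lower bound follows from Proposition~\ref{prop:oscillate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
Theorem~\ref{thm:ST} and Lemma~\ref{lem:easy}(iv) give $J(x,y)\asymp(xy)^{2/3}+x+y+xy/q$ for all $x,y>0$. Substitute this into $B_{e,k}$.
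\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The upper bound follows from Theorems~\ref{thm:haemers} and~\ref{thm:sharp}. For $M<q^{\nu\delta}$, the lower bound is \cite[Proposition~6]{LZ}. Suppose that $M\geq q^{\nu\delta}$. By \eqref{eq:main-D}, it suffices to find an integer $1\leq N\leq\theta_{n+d}/2$ with
\[
 \cI_{n,d}(N,M)\gg(q^{nd}NM)^{1/2}.
\]
If $d>n$, take $N=\lceil M/(4q^{nd})\rceil$ and apply Lemma~\ref{lem:easy}(ii).

If $d\leq n$, take $e=n-1$ and $k=d-1$, so that $Q=q^{\nu\delta}$ and $y\geq1$. For $y\leq q$, take $N=\lceil q^{n+d-1}y/4\rceil$. Proposition~\ref{prop:lift} and Lemma~\ref{lem:easy}(iii) give $\cI_{n,d}(N,M)\gg q^nM\asymp(q^{nd}NM)^{1/2}$. For $y>q$, take $N=\lfloor\theta_{n+d}/2\rfloor$. Then $NM\gg q^{(n+2)d}$, and Lemma~\ref{lem:easy}(i) gives the required bound.
\end{proof}

\end{document}
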